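\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\rH}{\mathrm H}
\newcommand{\oH}{\overline H}
\newcommand{\bW}{\mathbf W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\e}{\varepsilon}

\title[Homogenization of annulus maps without twist]{Periodic orbits and differentiability of the homogenized Hamiltonian for annulus maps without twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the symplectic homogenization of every compactly supported Hamiltonian diffeomorphism of the annulus is of class $C^1$. Wherever its derivative crosses a rational number $m/k$, its Legendre transform is the mean action of a periodic orbit which turns $m$ times in time $k$. These two basic facts of Aubry--Mather theory thus hold with no convexity or twist assumption. In particular, the asymptotic $\gamma$-distance from the identity is the difference of the actions of two fixed points.
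\end{abstract}

\maketitle

\section{Introduction}

Aubry--Mather theory attaches to a convex Hamiltonian two conjugate functions, $\alpha$ and $\beta$. In one degree of freedom they have two special properties. The value $\beta(m/k)$ is the mean action of a periodic orbit which turns $m$ times in time $k$. Moreover, $\beta$ is strictly convex, that is, $\alpha$ is of class $C^1$, so that each cohomology class has a single rotation number. Both properties come from the fact that two minimizing orbits cannot cross twice (Hedlund \cite{He}, Aubry and Le Daeron \cite{AL}, Mather \cite{Ma}). Both fail in higher dimension (see Bangert \cite{Ba}).

The {\it symplectic homogenization} $\oH$ of Viterbo \cite{V2} extends $\alpha$ to Hamiltonians which are not convex. Sorrentino and Viterbo \cite{SV} used it to identify, in the convex case, the asymptotic $\gamma$-distance from the identity with $\beta(0)$. This raises the question of how much of Aubry--Mather theory is really due to convexity.

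For a general Hamiltonian, $\oH$ is a limit of min-max values, and its relation with the dynamics has remained rather loose. It is Lipschitz (Monzner, Vichery and Zapolsky \cite{MVZ}), and its ``flow'' is defined only in an abstract completion of the Hamiltonian group. The elements of its Clarke differential are rotation vectors of invariant measures (Vichery \cite{Vi}, Viterbo \cite{V3}; see also Bisgaard \cite{Bi}). For autonomous Hamiltonians on the annulus it is described by Monzner and Zapolsky \cite{MZ}. On the dynamical side, theorems of Poincar\'e--Birkhoff type (Franks \cite{Fr}) give periodic orbits but not their actions. Mean actions of periodic orbits of disc maps, with all periods allowed, are studied in \cite{ACPS}.

Here we show that both properties hold for {\it all} compactly supported Hamiltonian diffeomorphisms $\varphi$ of the annulus. At each peak or trough of $c\mapsto mc-k\oH(c)$, the value of this function is the action of a fixed point of $\varphi^k$ which turns $m$ times (Theorem \ref{periodic}). In particular the asymptotic $\gamma$-distance is already a difference of two actions at time one (Corollary \ref{gamma}). The function $\oH$ is of class $C^1$, with a modulus of continuity of optimal order (Theorem \ref{C1}). The homogenized map is therefore a true homeomorphism, and it depends continuously on $\varphi$ in the $C^0$ topology (Theorem \ref{homeo}).

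The proof uses the decomposition of $\varphi$ into positive and negative twist maps, and the associated linking function, both due to Le Calvez \cite{LC}. Linking has been related to spectral invariants by Humili\`ere, Le Roux and Seyfaddini \cite{HLS} and Connery-Grigg \cite{CG}. Morabito \cite{Mo} brings it into the Morse theory of Le Calvez's generating functions. We also use the action of the time shift on filtered homology, as in Polterovich and Shelukhin \cite{PS}. The new ingredient is a substitute for Aubry's operation $(x,y)\mapsto(\min(x,y),\max(x,y))$, which acts on mod $2$ chains and applies to min-max orbits (section \ref{seccross}).

\section{Symplectic homogenization on the annulus}

Let $\T=\R/\Z$. We denote by $\Ham$ the group of time-one maps of smooth, compactly supported, time-dependent Hamiltonians on $\mathrm T^*\T=\T\times\R$, with $\dot q=\partial_pH$ and $\dot p=-\partial_qH$. The subgroup $\Ham_R$ corresponds to Hamiltonians supported in $\{|p|<R\}$. The norm $\|\cdot\|$ is the sup norm.

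\begin{Def}[{\bf Displacement and action}]
For $\varphi\in\Ham$ generated by $H$, integrate along the trajectory of $z$ for $0\le t\le1$ and set
$$d_\varphi(z):=\int dq,\qquad A_\varphi(z):=\int (p\,dq-H\,dt).$$
For $m\in\Z$, let $\Sigma_m(\varphi):=\{A_\varphi(z):\ \varphi(z)=z,\ d_\varphi(z)=m\}$.
\end{Def}

The functions $d_\varphi$ and $A_\varphi$ have compact support and depend only on $\varphi$. The set $\Sigma_m(\varphi)$ is compact, and $0\in\Sigma_0(\varphi)$.

Let $\gamma$ be the distance defined in Viterbo \cite{V1}. The flows of $H(kq,p,kt)$, with $H$ taken $1$-periodic in time, $\gamma$-converge to that of a continuous function $\oH=\oH_\varphi$ of $p$ alone. We shall use the following properties.

\begin{Teo}[Viterbo \cite{V2}; Monzner, Vichery and Zapolsky \cite{MVZ}; Shelukhin \cite{Sh}]\label{known}\
\begin{itemize}
\item[(1)] If $H$ is constant on the graph of a closed form of class $c$, then $\oH(c)$ is this constant.
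\item[(2)] $\|\oH_1-\oH_2\|\le\|H_1-H_2\|$.
\item[(3)] On $\Ham_R$, the map $\varphi\mapsto\oH_\varphi(c)$ is a homogeneous quasi-morphism, with defect at most a constant $D_R$ independent of $c$. In particular it is invariant by conjugation and additive on commuting elements.
\item[(4)] $\gamma_\infty(\mathrm{id},\varphi):=\lim_k\gamma(\mathrm{id},\varphi^k)/k=\max\oH_\varphi-\min\oH_\varphi$.
\end{itemize}
\end{Teo}

Property (3) is proved in \cite{Sh} for $c=0$. The general case follows by translating the fibers.

\section{The discrete action}\label{secaction}

Let $T(q,p)=(q+p,p)$. Write $\varphi\in\Ham$ as a product of elements $g\in\Ham$ which are $C^1$-close to the identity, and write each of them as $T^{-1}\circ(Tg)$. Then $\varphi$ is a product of an even number $N$ of exact twist maps, with generating functions
$$S_j(x,x')=\tfrac12\e_j(x'-x)^2+h_j(x,x'),\qquad \e_j=(-1)^j .$$
Here $h_j(x+1,x'+1)=h_j(x,x')$, the function $h_j$ vanishes for large $|x'-x|$, and
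\begin{equation}\label{twist}
-\e_j\,\partial_1\partial_2S_j\ge\kappa>0 .
\end{equation}
We set $S_{j+N}=S_j$ and $C_0:=\sum_{j=0}^{N-1}\|h_j\|$.

Fix integers $m$ and $K\ge1$, and put $L=NK$ and $n=L/2$. Let $E=\R^{L+1}/\Z$, where $\Z$ acts diagonally, and define on $E$
$$W(x)=\sum_{j=0}^{L-1}S_j(x_j,x_{j+1}),\qquad a(x)=x_L-x_0 .$$
In terms of the increments $u_j=x_{j+1}-x_j$, the function $W$ differs from $Q=\frac12\sum\e_ju_j^2$ by a bounded function with bounded gradient.

Let $\Lambda:=\{a=mK\}\subset E$. Its universal cover $\widetilde\Lambda$ is the space of sequences with $x_{j+L}=x_j+mK$. The shift $(\tau x)_j=x_{j+N}-m$ preserves $W$, and $\tau^K=\mathrm{id}$. The critical points of $W|_\Lambda$ are the fixed points of $\varphi^K$ with displacement $mK$, and $\tau$ acts on them as $\varphi$. The critical values are the actions, and the two notions of non-degeneracy agree. By Sard's theorem, $\Sigma_m(\varphi)$ has measure zero.

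Homology is taken over $\F$. We write $\Lambda^t=\{x\in\Lambda: W(x)<t\}$ and $\rH_*(s,t)=\rH_*(\Lambda^t,\Lambda^s)$.

\begin{Lem}\label{PS}
If $m\neq0$, the gradient of $W|_\Lambda$ is bounded away from zero outside a compact set.
\end{Lem}

\begin{proof}
Suppose that the gradient has norm at most $\delta\le1$ and that one increment is very large. Then all increments are large, so the $h_j$ vanish and $\partial W/\partial x_j=\e_{j-1}u_{j-1}-\e_ju_j$. The numbers $\e_ju_j$ differ from each other by at most $L\delta$. Since $\sum\e_j=0$, we get $1\le|\sum u_j|\le L^2\delta$.
\end{proof}

Let us recall how $\oH$ is read on $E$, assuming $n\ge3$. For $c\in\R$ put $W_c=W-c(a-mK)$, so that $W_c=W$ on $\Lambda$. Let $T_c$ be the translation of $E$ which adds $c$ to the coordinates of odd index. It preserves $a$, and $Q\circ T_c=Q+ca$. Hence
$$F_c:=W_c\circ T_c=Q+(W-Q)\circ T_c+cmK .$$
Viewed over $x_L\in\T$, this is a generating function quadratic at infinity for the curve $\varphi^K(\T\times\{c\})-(0,c)$. Let $S$ be a large polyhedral $(n-1)$-sphere about the origin in the subspace $\{x_0=0,\ u_j=0\text{ for even }j\}$. The min-max value of the class of a point is
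$$\ell_K(c):=\inf\{t:\ S\text{ bounds in }\{F_c<t\}\}.$$

\begin{Prop}\label{minmax}
Let $c$ range over a compact interval.
\begin{itemize}
\item[(i)] $\ell_K(c)/K\to mc-\oH(c)$ uniformly as $K\to\infty$.
\item[(ii)] There is a constant $C_1$, independent of $K$ and $c$, such that every $n$-cycle of $\{F_c<t\}$, with $t\ge\ell_K(c)$, bounds in $\{F_c<t+C_1\}$.
\end{itemize}
\end{Prop}

\begin{proof}
Filtered generating function homology agrees with filtered Lagrangian Floer homology (Milinkovi\'c and Oh \cite{MO}). Our curves are Hamiltonian deformations of the zero section in a fixed disc bundle. By Shelukhin \cite{Sh}, the difference $\gamma$ of the two min-max values of $F_c$ is therefore uniformly bounded. Pointwise convergence in (i) is then the description of $\oH$ by Lagrangian spectral invariants in \cite[Theorem 1.1]{MVZ}, where the action has the opposite sign. It is uniform because the functions $\ell_K/K$ are equi-Lipschitz.

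By Kislev and Shelukhin \cite{KS}, the boundary depth is at most $\gamma$. Take $C_1$ larger than all the values of $\gamma$. Since $\rH_n(E)=0$, an $n$-cycle of $\{F_c<t\}$ is homologous in $\{F_c<t+C_1\}$ to a cycle in a very low sublevel, hence to a multiple of $\T\times S$. The latter bounds above the second min-max value, which is $\ell_K(c)+\gamma$.
\end{proof}

\section{Crossing properties of min-max orbits}\label{seccross}

In this section $m\ne0$, the integer $K\ge4$ is a power of $2$, and $W|_\Lambda$ is a Morse function. In particular $n$ is even. By Lemma \ref{PS} there are finitely many critical points and Morse theory applies.

\subsection{Exchanging coordinates}

For $(x,y)\in\widetilde\Lambda\times\widetilde\Lambda$ put
$$r=x-y\in\R^{\Z/L},\qquad \bW(x,y)=W(x)+W(y),\qquad \iota(x,y)=(y,x).$$
A sign vector $s\in\{\pm1\}^{\Z/L}$ is {\it compatible} with $r$ if $s_jr_j\ge0$ for all $j$. Let $O_s$ be the set of pairs for which this holds, and let
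$$X(s):=\{j\in\Z/L:\ \e_js_js_{j+1}=-1\}.$$
This set has even cardinality and determines $s$ up to a global sign. If $s$ is constant, then $|X(s)|=n$. We denote by $\pi_{s'}$ the piecewise affine map which keeps each $x_j+y_j$ and replaces $r_j$ by $s'_j|r_j|$. Thus $\pi_{s'}$ exchanges some coordinates of $x$ and $y$.

The next lemma collects classical facts. Part (i) is Aubry's inequality, and part (ii) defines Le Calvez's linking function, up to normalization.

\begin{Lem}\label{classical}\
\begin{itemize}
\item[(i)] If $(x,y)\in O_s$ and $X(s')\subset X(s)$, then
$$\bW(\pi_{s'}(x,y))\le \bW(x,y)-\kappa\sum_{j\in X(s)\setminus X(s')}|r_jr_{j+1}|.$$
\item[(ii)] Let $x\ne y$ be critical points and let $s$ be compatible with $r$. If $r_i=0$, exactly one of $i-1$ and $i$ belongs to $X(s)$. Hence $\nu(x,y):=|X(s)|$ does not depend on $s$.
\item[(iii)] Let $e_1,\dots,e_L$ be orthonormal eigenvectors of the Hessian of $W$ at a critical point, in increasing order of eigenvalues. Let $s$ be compatible with $r\neq0$. If $r\in\langle e_1,\dots,e_n\rangle$, then $|X(s)|\le n$. If $r\in\langle e_n,\dots,e_L\rangle$, then $|X(s)|\ge n$.
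\end{itemize}
\end{Lem}

\begin{proof}
(i) The terms involving $S_j$ change only if $j\in X(s)\setminus X(s')$. In that case $\e_jr_jr_{j+1}\le0$, and they change by
$$-\int_{y_j}^{x_j}\int_{y_{j+1}}^{x_{j+1}}\partial_1\partial_2S_j\ \le\ -\kappa|r_jr_{j+1}|.$$

(ii) Subtracting the equations $\partial_iW(x)=\partial_iW(y)=0$ gives $k\e_{i-1}r_{i-1}+k'\e_ir_{i+1}=0$, with $k,k'>0$. Two consecutive zeros would force $r=0$. So $\e_{i-1}r_{i-1}$ and $\e_ir_{i+1}$ are non-zero and have opposite signs.

(iii) The Hessian $\mathcal H$ is a periodic Jacobi matrix whose off-diagonal entries have signs $-\e_j$. Since $\prod\e_j=1$, we may change the signs of some coordinates to make all these entries negative. Then $|X(s)|$ becomes the number of cyclic sign changes of $s$.

For odd $k<L$, the derivation induced by $-\mathcal H$ on $\bigwedge^k\R^L$ is irreducible and has non-negative off-diagonal entries. By the Perron--Frobenius theorem, all the coordinates of $e_1\wedge\dots\wedge e_k$ are non-zero and have the same sign. For such a subspace the following holds (Gantmacher and Krein \cite[Chapter V]{GK}). The sequence $s_0,\dots,s_{L-1}$ has at most $k-1$ sign changes if $r\in\langle e_1,\dots,e_k\rangle$, and at least $k$ if $r\perp\langle e_1,\dots,e_k\rangle$. Take $k=n+1$ and $k=n-1$, and note that the cyclic count is this count rounded up to an even number.
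\end{proof}

We set $\nu(x,x):=n$. We now consider polyhedral chains, up to subdivision, with coefficients in the polynomial ring $\F[\lambda]$. For a cell $P\subset O_s$, define
$$\Psi(P):=\sum_{s':\,X(s')\subset X(s)}\lambda^{|X(s')|}\,(1+\lambda)^{|X(s)|-|X(s')|}\ \pi_{s'}(P).$$

\begin{Lem}\label{chainmap}
The chain $\Psi(P)$ does not depend on the choice of $s$. The operator $\Psi$ commutes with the boundary and vanishes on $\iota$-invariant chains.
\end{Lem}

\begin{proof}
Let $b_j(s)$ be $1$ if $j\in X(s)$ and $0$ otherwise. For every $s'$, the coefficient of $\pi_{s'}(P)$ is $\prod_jk_j$, where $k_j=1+b_j(s')+\lambda b_j(s)$.

Suppose that $r_i=0$ on $P$. Changing $s'_i$ leaves $\pi_{s'}(P)$ unchanged and adds $1$ to both $k_{i-1}$ and $k_i$. When we group these two terms, the factor $k_{i-1}k_i$ is replaced by
$$k_{i-1}k_i+(k_{i-1}+1)(k_i+1)=1+k_{i-1}+k_i .$$
Changing $s_i$ adds $\lambda$ to both $k_{i-1}$ and $k_i$, so it leaves this factor unchanged. This proves independence.

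We may therefore use the same $s$ for a cell and for its faces, which gives $\partial\Psi=\Psi\partial$. Finally, $\Psi(\iota P)=\Psi(P)$, and for a cell in the diagonal the terms $s'$ and $-s'$ cancel.
\end{proof}

\subsection{The crossing identity}

Let $\ell$ be a critical value, and let $D>1$ be such that $\ell\pm D$ are regular values. Choose $0<\eta<1$ so that no critical value other than $\ell$ lies within $\eta$ of $\ell$ or of $\ell\pm D$. The space $M:=\rH_n(\ell,\ell+\eta)$ has as a basis the critical points of index $n$ and value $\ell$. We use this basis to identify $M$ with its dual. Put
$$\cZ:=\operatorname{im}\big(\rH_n(\ell-D,\ell+\eta)\to M\big),\qquad \cB:=\ker\big(M\to \rH_n(\ell,\ell+D)\big).$$
Then $\cB\subset\cZ$. In the language of barcodes, $\cZ/\cB$ counts the bars longer than $D$ which have an endpoint of index $n$ at $\ell$.

For critical points $x,y\in\Lambda$, with arbitrary lifts $\tilde x,\tilde y$, set
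$$\Phi(x,y):=\sum_{i\in\Z}\big(\lambda^{\nu(\tilde x,\tilde y+i)}+\lambda^n\big)\in\F[\lambda].$$
The sum is finite, because $\nu=n$ when $r$ has constant sign.

\begin{Prop}\label{crossing}
For all $z\in\cZ$, $u\in\cB^\perp$ and $v\in\cZ^\perp$,
$$\sum_{x,y}z_xu_x\,z_yv_y\,\Phi(x,y)=0 .$$
\end{Prop}

\begin{proof}
We construct a chain $Y$ in $\Lambda\times\Lambda$ and evaluate a cohomology class on it in two ways.

\smallskip\noindent{\it Step 1: the chain.} Represent $z$ by a polyhedral $n$-chain $\zeta$ with boundary in $\Lambda^{\ell-D}$. We can arrange that $W<\ell$ on $\zeta$, except at the critical points $x$ with $z_x=1$. We can also arrange that near such a point $\zeta$ coincides with $x+U^-$, where $U^\pm$ are the positive and negative eigenspaces of the Hessian at $x$.

The operators $\Psi$ and $\iota$ act on chains in the covering $(\widetilde\Lambda\times\widetilde\Lambda)/\Z$ of $\Lambda\times\Lambda$. Let $Z$ be the part of the preimage of $\zeta\times\zeta$ where $|r_0|\le R_0$, with $R_0$ large. It is a finite $\iota$-invariant $2n$-chain, with no $2n$-cell in the diagonal. Subdivide it symmetrically along the hyperplanes $r_j=0$. Then $Z=Z_0+\iota Z_0$, where $Z_0$ consists of the cells on which the first non-zero $r_j$ is positive. Put
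$$\Theta:=\Psi+\lambda^n(1+\iota),$$
and let $Y$ be the projection of $\Theta Z_0$ to $\Lambda\times\Lambda$. If $P\subset O_s$ and $|X(s)|=n$, the terms $s'=\pm s$ cancel in $\Theta P$.

By Lemma \ref{classical} (i), $\bW\le2\ell$ on $Y$. We claim that $\bW<2\ell-D$ on $\partial Y$. The cells of $\partial Z_0$ which are not cells of $\partial Z$ form an $\iota$-invariant chain, and $\Theta$ kills it. On the cells of $\partial Z$ which come from $\partial\zeta$ we have $\bW<2\ell-D$, and $\Theta$ preserves this inequality. On the remaining cells $|r_0|=R_0$, so all the $r_j$ are large and have the same sign. There only terms with $X(s')\ne X(s)$ survive, and Lemma \ref{classical} (i) makes $\bW$ as negative as we wish.

\smallskip\noindent{\it Step 2: the pairing is zero.} Since $u\in\cB^\perp$, it extends to a class $\hat u\in \rH^n(\Lambda^{\ell+D+\eta},\Lambda^\ell)$. Since $v\in\cZ^\perp$, it is the coboundary of a class in $\rH^{n-1}(\Lambda^\ell,\Lambda^{\ell-D})$. Hence it extends to a class $\hat v\in\rH^n(\Lambda,\Lambda^\ell)$ which vanishes in $\rH^n(\Lambda,\Lambda^{\ell-D})$. Put $\Omega=\Lambda^{\ell+D+\eta}\times\Lambda$ and
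$$C=\{W\ge\ell\}\times\{W\ge\ell\},\qquad C'=\{W\ge\ell\}\times\{W\ge\ell-D\}.$$
The class $\hat u\times\hat v\in\rH^{2n}(\Omega,\Omega\setminus C)$ vanishes in $\rH^{2n}(\Omega,\Omega\setminus C')$. By Step 1, $Y\cap C'$ is a compact subset of $\Omega$ which is disjoint from $\partial Y$. By excision, $Y$ defines a class in $\rH_{2n}(\Omega,\Omega\setminus C')\otimes\F[\lambda]$. Therefore $\langle\hat u\times\hat v,Y\rangle=0$.

\smallskip\noindent{\it Step 3: localization.} Every point of $Y\cap C$ comes from a point of $Z$ where $\bW=2\ell$, that is, from a pair of critical points. So $Y\cap C$ is finite and the pairing is a sum of local terms. Near a point of $\{W=\ell\}$ which is not a critical point of index $n$, the classes $\hat u$ and $\hat v$ vanish. Hence only pairs $(x,y)$ of such critical points contribute. We compute their contributions in the covering.

Suppose first that $r=x-y\ne0$. Assume that $(x,y)=\pi_{s'}(x',y')$, where $(x',y')\in Z\cap O_s$ and $X(s')\subset X(s)$. Then $x'\neq y'$ are critical points of value $\ell$. If there is $j\in X(s)\setminus X(s')$, Lemma \ref{classical} (i) gives $r_i=0$ for some $i\in\{j,j+1\}$. By Lemma \ref{classical} (ii) for $(x',y')$, the index $j$ is the only one of $i-1,i$ in $X(s)$. So neither belongs to $X(s')$, which contradicts the same lemma for $(x,y)$. Thus $s'=\pm s$. The germ of $\Theta Z_0$ at $(x,y)$ is therefore that of $(\lambda^{\nu(x,y)}+\lambda^n)Z$, and it contributes
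$$z_xu_x\,z_yv_y\,(\lambda^{\nu(x,y)}+\lambda^n).$$

Suppose now that $r=0$ and $z_x=1$. Use the coordinates $(\frac{x+y}2,r)$, centered at our point. The germ of $\Theta Z_0$ is $U^-\times\Gamma$, where the conical cycle $\Gamma$ is obtained by applying $\Theta$ to one half of $U^-$. Its contribution is $u_xv_x$ times its intersection number with $U^+\times U^+$, which is the intersection number of $\Gamma$ with $U^+$. By Lemma \ref{classical} (iii), $U^-$ lies in orthants with $|X|\le n$. Hence $\Gamma$ lies in orthants with $|X|\le n-2$. By the same lemma, $\Gamma$ meets $U^+\oplus\R e_n$ only at $0$. A small translation along $e_n$ makes $U^+$ disjoint from $\Gamma$, so this contribution is zero.

Summing over all the lifts gives the identity.
\end{proof}

\subsection{The time shift}

\begin{Lem}\label{shift}
For all $s<t$, the shift $\tau$ and the identity induce the same map $\rH_*(s,t)\to\rH_*(s+8C_0,t+8C_0)$.
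\end{Lem}

\begin{proof}
Write a point of $\Lambda$ as $(x_0;u^1,\dots,u^K)$, where $x_0\in\T$ and the block $u^i\in\R^N$ lists the increments of the $i$-th period. On any number of blocks, we still write $Q$ for $\frac12\sum\e_ju_j^2$ and $a$ for $\sum u_j$. Then
$$\tau(x_0;u^1,\dots,u^K)=(x_0+a(u^1);u^2,\dots,u^K,u^1).$$
Define $\Lambda',W',\tau'$ in the same way, with $K+1$ blocks and the same total displacement $mK$.

The linear form $a$ is $Q$-dual to a non-zero isotropic vector. By Witt's theorem there is an isometry $I$ of $(\R^N\oplus\R^N,Q)$ with $a(I(u,w))=a(u)$. For $1\le i\le K$, let $J_i:\Lambda\times\R^N\to\Lambda'$ be the homeomorphism which replaces $u^i$ by the two blocks $I(u^i,w)$. The points $x_j$ in the other blocks do not move, so
$$|W'\circ J_i-W-Q(w)|\le3C_0 .$$

Both $J_i$ and $J_{i+1}$ replace $(u^i,u^{i+1})$ by three blocks. They differ by an isometry of $\R^{2N}\oplus\R^N$ which preserves $a(u^i)+a(u^{i+1})$. The group of these isometries is $O(\frac{3N}2-1,\frac{3N}2-1)\ltimes\R^{3N-2}$. Each of its four components contains an isometry which acts on $w$ alone. Up to such an isometry, $J_i$ and $J_{i+1}$ are therefore homotopic through maps $J$ with $|W'\circ J-W-Q(w)|\le5C_0$.

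The Thom isomorphism identifies the filtered homology of $W+Q(w)$ with that of $W$, and isometries of $w$ act trivially on it mod $2$. So all the $J_i$ induce the same map $J_*$ from $\rH_*(s,t)$ to the homology of $W'$ between the levels $s+5C_0$ and $t+5C_0$. Now
$$\tau'J_2=J_1\circ(\tau\times\mathrm{id}),\qquad \tau'^2J_1=J_K\circ(\tau\times\mathrm{id}).$$
Hence $\tau'_*J_*=J_*\tau_*=\tau'^2_*J_*$. As $\tau'_*$ is invertible, $J_*\tau_*=J_*$. It remains to compose with $J_1^{-1}$, which raises the levels by at most $3C_0$.
\end{proof}

\begin{Prop}\label{fixed}
Assume that distinct $\tau$-orbits of critical points have distinct values, and that $D>8C_0+1$. If $\cZ\ne\cB$, then $\ell/K\in\Sigma_m(\varphi)$.
\end{Prop}

\begin{proof}
The basis of $M$ is a single $\tau$-orbit, whose cardinality $k$ is a power of $2$. We must show that $k=1$. Suppose that $k\ge2$, and let $\sigma=\tau^{k/2}$.

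We have $M\simeq\F[\tau]/(1+\tau)^k$, so the only $\tau$-invariant subspaces are $M_j=(1+\tau)^jM$. By Lemma \ref{shift}, $(1+\tau)\cZ\subset\cB$. Hence $\cZ=M_j$ and $\cB=M_{j+1}$ for some $j$. The subspace $M_{k/2}=(1+\sigma)M$ consists of the $\sigma$-invariant vectors and is its own orthogonal. Thus either $\cZ\subset M_{k/2}$ or $\cB^\perp\subset M_{k/2}$.

Replacing $W$ by $-W$ transposes the Morse complex and preserves the index $n=L/2$. It therefore replaces $(\cZ,\cB)$ by $(\cB^\perp,\cZ^\perp)$. Proposition \ref{crossing} also holds for $-W$, which satisfies (\ref{twist}) with the signs $-\e_j$. So we may assume that all the vectors of $\cZ$ are $\sigma$-invariant.

Choose $z\in\cZ\setminus\cB$ with minimal support, and a point $x$ in this support. No $b\in\cB$ has $b_x=1$ and support contained in that of $z$, since $z+b$ would have smaller support. By duality there is $u\in\cB^\perp$ with $u_x=1$ which vanishes on the rest of the support of $z$. Take $v=x+\sigma x\in\cZ^\perp$. Proposition \ref{crossing} gives
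$$\Phi(x,x)+\Phi(x,\sigma x)=0 .$$

Lift $x$ to $\widetilde\Lambda$. We have $\nu(x,x+i)=n$ for all $i$, so $\Phi(x,x)=0$. Since $\tau^K=\mathrm{id}$, the lift still satisfies $\sigma^2x=x$. Hence
$$\nu(x,\sigma x+i)=\nu(\sigma x,x+i)=\nu(x,\sigma x-i).$$
The terms $i$ and $-i$ of $\Phi(x,\sigma x)$ cancel, and we conclude that $\nu(x,\sigma x)=n$.

On the other hand, $r=x-\sigma x$ is non-zero and satisfies $r_{j+Nk/2}=-r_j$. Choose a compatible $s$ with the same property. Then $X(s)$ and $\{j:\e_j=-1\}$ both have period $Nk/2$. Over one period, $\prod\e_js_js_{j+1}=-\prod\e_j$. So the two sets have different numbers of elements per period, and $\nu(x,\sigma x)\ne n$. This is a contradiction.
\end{proof}

\section{Main results}

\begin{Def}[{\bf Turning value}]
A number $v$ is a turning value of a continuous function $g:\R\to\R$ if it is the minimum, or the maximum, of $g$ on a compact interval and is attained at neither endpoint.
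\end{Def}

Our first result says that the Legendre transform of $\oH$ is realized by periodic orbits of the shortest possible period.

\begin{Teo}\label{periodic}
Let $\varphi\in\Ham$, let $k\ge1$ and $m$ be integers, and let $v$ be a turning value of $c\mapsto k\oH_\varphi(c)-mc$. Then there is a point $z$ such that
$$\varphi^k(z)=z,\qquad d_{\varphi^k}(z)=m,\qquad A_{\varphi^k}(z)=-v .$$
\end{Teo}

Each of $\max\oH_\varphi$ and $\min\oH_\varphi$ is either a turning value or zero. By Theorem \ref{known} (4), we obtain a non-convex counterpart, on the annulus, of the formula $\gamma_\infty=\beta(0)$ of Sorrentino and Viterbo \cite{SV}.

\begin{Cor}\label{gamma}
Every $\varphi\in\Ham$ has fixed points $z_+$ and $z_-$, with zero displacement, such that
$$\gamma_\infty(\mathrm{id},\varphi)=A_\varphi(z_+)-A_\varphi(z_-).$$
\end{Cor}

The control of the period in Theorem \ref{periodic} leads to our main result.

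\begin{Teo}\label{C1}
For every $\varphi\in\Ham$, the function $\oH_\varphi$ is of class $C^1$. Its derivative $\rho_\varphi$ satisfies, for every $k\ge1$,
$$|\rho_\varphi(c)-\rho_\varphi(c')|\le\frac3k\qquad\text{whenever}\qquad 6\,\|\partial_pd_{\varphi^k}\|\,|c-c'|<1 .$$
In particular there is $C=C(\varphi)$ such that, for $0<|c-c'|\le\frac12$,
$$|\rho_\varphi(c)-\rho_\varphi(c')|\le \frac{C}{\log(1/|c-c'|)} .$$
\end{Teo}

Thus every cohomology class $c$ has a well-defined rotation number $\rho_\varphi(c)$ and a well-defined mean action $c\rho_\varphi(c)-\oH_\varphi(c)$.

\begin{Cor}\label{approx}
For every $c\in\R$ there is a sequence of periodic orbits, each with coprime period and displacement, whose rotation numbers tend to $\rho_\varphi(c)$ and whose mean actions tend to $c\rho_\varphi(c)-\oH_\varphi(c)$.
\end{Cor}

By Theorem \ref{C1}, the homogenized Hamiltonian generates the homeomorphism
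$$\overline\varphi(q,p)=(q+\rho_\varphi(p),p).$$
Let $\overline{\Ham}_R$ be the closure of $\Ham_R$ in the group of homeomorphisms of $\T\times[-R,R]$.

\begin{Teo}\label{homeo}
The map $\varphi\mapsto\oH_\varphi$ extends to a continuous map from $\overline{\Ham}_R$, with the $C^0$ topology, to $C^1([-R,R])$. The map $\varphi\mapsto\overline\varphi$ is a continuous retraction of $\overline{\Ham}_R$ onto the group of twists $(q,p)\mapsto(q+f'(p),p)$, where $f\in C^1(\R)$ is supported in $[-R,R]$. It is invariant by conjugation and commutes with taking powers.
\end{Teo}

\begin{Rem}
(i) The logarithmic modulus is optimal. For the pendulum, truncated at high energy, an invariant circle whose class is at distance $\delta$ from that of the separatrix has rotation number of order $1/\log(1/\delta)$.

(ii) The restriction to the annulus is needed: for Hedlund's metrics on $\T^3$, the function $\oH=\alpha$ is not differentiable (see Bangert \cite{Ba}).

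(iii) Theorem \ref{periodic} concerns the places where $\rho_\varphi$ crosses $m/k$. Where $\rho_\varphi$ only touches this value, we claim no more than Corollary \ref{approx}.
\end{Rem}

\subsection{Proof of Theorem \ref{periodic}}

By Theorem \ref{known} (3) we may replace $\varphi$ by $\varphi^k$, and then by its inverse. So we assume that $k=1$ and that $v$ is a minimum.

We may also assume that $m\neq0$. Indeed, suppose that $m=0$. Take $R$ such that $\varphi\in\Ham_R$ and such that $[-R,R]$ contains the interval defining $v$. Let $f$ be smooth and compactly supported, with $f(p)=p$ on $[-R,R]$ and $f'<1$ elsewhere. Its time-one map $\varphi_f$ commutes with $\varphi$, so $\varphi_f\varphi$ has homogenization $\oH_\varphi+f$. Moreover $\Sigma_1(\varphi_f\varphi)=\Sigma_0(\varphi)$. This reduces the case $m=0$ to the case $m=1$.

Put $b=-v$. There are $c_-<c_0<c_+$ and $\delta>0$ such that the maximum of $mc-\oH(c)$ on $[c_-,c_+]$ is $b$ and is attained at $c_0$, while the values at $c_\pm$ are less than $b-\delta$. Let $K$ tend to infinity through the powers of $2$.

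\begin{Lem}\label{longbar}
There are levels $\ell_-=K(b-\delta)$ and $\ell_0,\ell_+=Kb+o(K)$ such that the map $\rH_n(\ell_-,\ell_+)\to\rH_n(\ell_0,+\infty)$ is non-zero for large $K$.
\end{Lem}

\begin{proof}
Put $\ell_0=\ell_K(c_0)$ and $\ell_*=\max_{[c_-,c_+]}\ell_K$. By Proposition \ref{minmax} (i), both are $Kb+o(K)$, and $\ell_K(c_\pm)+1<\ell_-<\ell_0$ for large $K$.

Choose $c_-=t_0<\dots<t_J=c_+$ such that $\|F_c-F_{c'}\|\le1$ whenever $c,c'\in[t_{i-1},t_i]$. Take the sphere $S$ very large. Let $G_i$ be a polyhedral chain in $\{F_{t_i}<\ell_K(t_i)+1\}$ with $\partial G_i=S$. By Proposition \ref{minmax} (ii), $G_{i-1}+G_i=\partial G'_i$, where $G_i'$ lies in $\{F_{t_i}<\ell_*+C_1+2\}$. Writing $\mathbf T(x,c)=T_cx$, define the $(n+1)$-chain
$$\cG=\sum_{i=1}^J\Big(\mathbf T\big(G_{i-1}\times[t_{i-1},t_i]\big)+T_{t_i}G_i'\Big).$$
Its boundary is $G_-+G_++S'$, where
$$G_-=T_{c_-}G_0,\qquad G_+=T_{c_+}G_J,\qquad S'=\mathbf T(S\times[c_-,c_+]).$$
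We have $W_{c_\pm}<\ell_-$ on $G_\pm$. We also have $W_{c_0}<\ell_-$ on the set $\mathbf T(S\times[c_-,c_+])$, because $S$ is large. All the functions $W_c$ agree with $W$ on $\Lambda$. Hence $W<\ell_+:=\ell_*+C_1+2$ on $\cG\cap\Lambda$, and $W<\ell_-$ on $\partial\cG\cap\Lambda$.

For a chain $Y$, let $Y^{>}$ denote the closure of its part in $\{a>mK\}$. The chain
$$\zeta=\partial(\cG^{>})+(\partial\cG)^{>}$$
lies in $\cG\cap\Lambda$, and its boundary lies in $\partial\cG\cap\Lambda$. So it defines a class in $\rH_n(\ell_-,\ell_+)$.

In $E$, the chain $\zeta$ is homologous to $G_-^{>}+G_+^{>}+S'^{>}$. Now $W_{c_0}\le W_{c_-}$ on $\{a\ge mK\}$, and $W_{c_0}\le W_{c_+}$ on $\{a\le mK\}$. Modulo $\{W_{c_0}<\ell_-\}$, the chain $\zeta$ is therefore homologous to $G_+$, and hence to $G_++\mathbf T(S\times[c_0,c_+])$. The boundary of this last chain is $T_{c_0}S$, which does not bound in $\{W_{c_0}<\ell_0\}$. So $\zeta$ is non-zero in $\rH_n(E,\{W_{c_0}<\ell_0\})$, and a fortiori in $\rH_n(\Lambda,\Lambda^{\ell_0})$.
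\end{proof}

For each $K$ we perturb $\varphi$ to a map $\varphi_K$ such that the fixed points of $\varphi_K^K$ with displacement $mK$ are non-degenerate (Robinson \cite{Ro}). They are then finite in number. Composing with the flows of small bump functions which are constant near these points, we also make the actions of distinct $\varphi_K$-orbits distinct. The perturbation can be taken $C^\infty$-small, with support in a fixed compact set.

We choose it so small that the Hamiltonians converge in $C^2$ as $K\to\infty$, and that $W$ and $C_0$ change by less than $1$. Lemma \ref{longbar} remains true for the new function $W$, after raising $\ell_\pm$ by $1$ and lowering $\ell_0$ by $1$.

For this new function, let $\ell$ be the infimum of the numbers $t$ such that $\rH_n(\ell_-,t)\to\rH_n(\ell_0,+\infty)$ is non-zero. It is a critical value in $[\ell_0,\ell_+]$. The map is zero for $t=\ell$, because sublevels are open. Choose $D\in(8C_0+1,8C_0+2)$ with $\ell\pm D$ regular. For large $K$ we have $\ell_-<\ell-D$.

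Let $\xi\in\rH_n(\ell_-,\ell+\eta)$ have non-zero image in $\rH_n(\ell_0,+\infty)$. Its image in $M$ belongs to $\cZ$. If it belonged to $\cB$, the image of $\xi$ in $\rH_n(\ell_-,\ell+D)$ would come from $\rH_n(\ell_-,\ell)$, and so would vanish in $\rH_n(\ell_0,+\infty)$. Hence $\cZ\ne\cB$.

By Proposition \ref{fixed}, $\varphi_K$ has a fixed point with displacement $m$ and action $\ell/K=b+o(1)$. Since $m\ne0$, these points stay in a compact set. Any limit point is a fixed point of $\varphi$ with displacement $m$ and action $b$. \qed

\subsection{Proof of Theorem \ref{C1} and Corollary \ref{approx}}

We shall move the actions of the fixed points of displacement $m$, relative to those of displacement $m\pm1$. By Theorem \ref{periodic}, this moves one tangent line to the graph of $\oH$ relative to two others. There is room for this only if the points of tangency are not too close.

\begin{Lem}\label{slopes}
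Let $\psi\in\Ham$, let $e$ be a smooth compactly supported function, and let $s_0>0$ satisfy
$$\|d_\psi-e\|+3s_0\|\partial_pe\|<\tfrac14 .$$
Then, on any interval $I$ of length less than $2s_0$, any two difference quotients of $\oH_\psi$ differ by at most $3$.
\end{Lem}

\begin{proof}
Otherwise there is an integer $m$ such that one difference quotient on $I$ is less than $m-1$ and another is greater than $m+1$. Below, $i$ ranges over $\{m-1,m,m+1\}$.

\smallskip\noindent{\it Step 1: the deformation.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac34,\frac34]$, with $|\chi'|\le3$. Put $V=\chi(e-m)-\chi(-m)$ and $\psi_s=\psi\circ\varphi_V^s$, for $|s|\le s_0$.

The flow of $V$ preserves $e$ and moves $q$ at speed at most $3\|\partial_pe\|$. Hence $\|d_{\psi_s}-e\|<\frac14$. Near a fixed point of $\psi_s$ with displacement $i$, the function $V$ is therefore equal to a constant $v_i$, where $v_{m\pm1}=-\chi(-m)$ and $v_m=v_{m\pm1}+1$. It follows that $\Sigma_i(\psi_s)\subset\Sigma_i(\psi)-sv_i$. Set
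$$g_i^s(c)=\oH_{\psi_s}(c)-ic-sv_i .$$
By Theorem \ref{periodic}, the turning values of $g^s_i$ lie in the compact null set $-\Sigma_i(\psi)$, which is independent of $s$. Moreover $\|g_i^s-g_i^{s'}\|\le2|s-s'|$, and
\begin{equation}\label{mean}
g_m^s=\tfrac12(g_{m-1}^s+g_{m+1}^s)-s .
\end{equation}

\smallskip\noindent{\it Step 2: descents and ascents.} Let $J_\pm$ be bounded open intervals whose closures are disjoint from $-\Sigma_{m\pm1}(\psi)$. On each component of $(g^s_{m\pm1})^{-1}(J_\pm)$ the function $g^s_{m\pm1}$ is monotone, since it has no turning value in $J_\pm$. These components are bounded: near infinity $g_i^s$ is either affine and non-constant, or equal to $0\in\Sigma_0(\psi)$. So on each of them the function runs through the whole of $J_\pm$.

Call {\it descent} a component of $(g^s_{m-1})^{-1}(J_-)$ on which $g^s_{m-1}$ is non-increasing. Call {\it ascent} a component of $(g^s_{m+1})^{-1}(J_+)$ on which $g^s_{m+1}$ is non-decreasing. The slopes of $\oH_{\psi_s}$ are at most $m-1$ on a descent and at least $m+1$ on an ascent, so the two are disjoint.

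By our assumption, we can choose $J_\pm$ so that $I$ contains a descent and an ascent for $s=0$. Suppose that the descent is on the left.

Whenever $\alpha$ lies in a descent and $\beta>\alpha$ lies in an ascent, consider the three numbers
$$b_i=\min_{[\alpha,\beta]}g_i^s .$$
They are turning values. They do not change when $\alpha$ moves within its descent or $\beta$ within its ascent.

\smallskip\noindent{\it Step 3: continuation.} Move $\alpha$ and $\beta$ so that $g^s_{m-1}(\alpha)$ and $g^s_{m+1}(\beta)$ are the midpoints of $J_-$ and $J_+$. Let $|s'-s|<\frac18\min|J_\pm|$. Consider the segment of the descent where $g^s_{m-1}$ runs through the middle half of $J_-$. There $g^{s'}_{m-1}$ takes values in $J_-$, and it is larger at the left end than at the right end. So $\alpha$ still lies in a descent for $s'$, and similarly $\beta$ still lies in an ascent.

The minimum of $g_i^{s'}$ on $[\alpha,\beta]$ is then continuous in $s'$ and takes values in a null set, so it is constant. The length of this step does not depend on $s$. Starting from $s=0$, we reach $s=-s_0$ in finitely many steps, with the same three numbers $b_i$.

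At $s=-s_0$, equation (\ref{mean}) gives
$$b_m\ge\tfrac12(b_{m-1}+b_{m+1})+s_0 .$$
At $s=0$, let $c^\pm\in I$ be points where $b_{m\pm1}$ are attained. Then $b_m\le g^0_m(c^\pm)=b_{m\pm1}\pm c^\pm$, so
$$b_m\le\tfrac12(b_{m-1}+b_{m+1})+\tfrac12|I| .$$
Hence $|I|\ge2s_0$, a contradiction. If the ascent is on the left, the same argument applies with maxima in place of minima and with $s=s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1}]
Apply Lemma \ref{slopes} to $\psi=\varphi^k$ and $e=d_\psi$. On any interval $I$ with $6\|\partial_pd_{\varphi^k}\|\,|I|<1$, any two difference quotients of $\oH_\varphi=\oH_\psi/k$ differ by at most $3/k$. Since $k$ is arbitrary, $\oH_\varphi$ is of class $C^1$ and the first estimate holds. The second follows because $\|\partial_pd_{\varphi^k}\|$ grows at most exponentially in $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
If $\oH\equiv0$, take a fixed point outside the support. Otherwise $\rho$ is not constant. Both $\rho(c)$ and $c\rho(c)-\oH(c)$ are constant on any interval where $\rho$ is constant. So we may assume that $\rho$ is constant on no neighborhood of $c$.

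Arbitrarily close to $c$, choose $c'$ and $c''$ with $\rho(c')\ne\rho(c'')$, and an irreducible fraction $m/k$ strictly between these two numbers. Then $t\mapsto k\oH(t)-mt$ has a turning value, attained between $c'$ and $c''$. Theorem \ref{periodic} gives the required orbit.
\end{proof}

\subsection{Proof of Theorem \ref{homeo}}

Observe first that if $\psi\in\Ham_R$ and $\|d_\psi\|<1$, then $\|\rho_\psi\|\le1$. Otherwise $\rho_\psi$, which vanishes at infinity, would cross $1$ or $-1$, and Theorem \ref{periodic} would give a fixed point with displacement $\pm1$. Hence $\|\oH_\psi\|\le R$.

Let $\varphi_i\in\Ham_R$ converge to $\varphi\in\overline{\Ham}_R$, and fix $k$. For large $i$ and $j$ the map $\varphi_i^{-k}\varphi_j^k$ is uniformly close to the identity. Its displacement is continuous and vanishes on the boundary, so it is uniformly small. By the observation and Theorem \ref{known} (3),
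$$k\,\|\oH_{\varphi_i}-\oH_{\varphi_j}\|\le R+D_R .$$
Since $k$ is arbitrary, $\oH_{\varphi_i}$ converges uniformly, and the limit depends only on $\varphi$.

For fixed $k$, the functions $d_{\varphi_i^k}$ converge uniformly. So there is a single smooth compactly supported function $e$ with $\|d_{\varphi_i^k}-e\|<\frac18$ for all large $i$. Lemma \ref{slopes} gives $s_0>0$ such that, for all large $i$, the oscillation of $\rho_{\varphi_i}$ is at most $3/k$ on every interval of length less than $2s_0$. The sequence $\rho_{\varphi_i}$ is therefore equicontinuous. It vanishes outside $[-R,R]$, so by the Arzel\`a--Ascoli theorem $\oH_{\varphi_i}$ converges in $C^1$. This gives the continuous extension.

Invariance by conjugation and compatibility with powers pass to the limit. Finally, a function $f\in C^1(\R)$ supported in $[-R,R]$ is a $C^1$ limit of smooth functions supported in $(-R,R)$. So the twist generated by $f$ belongs to $\overline{\Ham}_R$, and its homogenization is $f$ by Theorem \ref{known} (1). \qed

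\end{document}
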